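\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ML}{ML}

\begin{document}

\title[Isomorphic cylinders by one substitution]{Isomorphic cylinders over open subsets of $\mathbb{A}^{3}$\\ by one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dubouloz's theorem that, for fixed $l\geq2$, the complements in $\Aff^{3}$ of the surfaces $x^{d}z=y^{l}+x$, $d\geq1$, have isomorphic cylinders. It uses one substitution and the binomial formula. We also recover his computation of the Makar-Limanov invariant of the cylinders over Koras--Russell threefolds of the first kind.
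\end{abstract}
\maketitle

\section*{Introduction}

A variety $X$ has the cancellation property if it is determined up to isomorphism by its cylinder $X\times\Aff^{1}$. Danielewski \cite{Dan} discovered that this property fails for the complex surfaces $x^{d}z=y^{2}-1$. They are principal $\Ga$-bundles over the same non-separated curve, and the fiber product of two of them over this curve is a cylinder over each factor. Dubouloz \cite{Dub} showed that it fails even for the open subsets $\{y^{l}+x-x^{d}z\neq0\}$ of $\Aff^{3}$. He also uses a fiber product, but the common base is then an algebraic space which is not a scheme. Most of his proof is spent identifying this base, by means of an \'etale Galois cover, a gluing construction and descent.

Two algebraic methods are available for varieties of Danielewski type. The first constructs, on one of the cylinders, a $\Ga$-action with a slice, and proves that its ring of invariants is the coordinate ring of the other variety. It is used by Ghosh and Gupta \cite{GG}, Gaifullin and Petrov \cite{GP} and Petrov \cite{Pet}; see also Crachiola \cite{Cra}. The work lies in determining the invariants, which in \cite{GP,Pet} is done with van den Essen's kernel algorithm and Gr\"obner bases. The second method, due to Moser-Jauslin and Poloni \cite{MJP}, extends a formula of Russell reported in \cite{SY}. For the classical Danielewski surfaces, it builds rational maps in both directions from Hermite interpolation polynomials, and checks that they are regular and mutually inverse.

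In this note we prove Dubouloz's theorem with no quotient to construct, no ring of invariants to determine and no interpolation. We place all the coordinate rings in one field, apply the substitution $y\mapsto y+x^{d}w$, and read off the result from a congruence modulo $x$. The proof quotes no other result.

The ingredients have appeared before. The substitution is the flow of the $\Ga$-action considered in \cite{Dub}. Both it and our new coordinate $v$ have direct counterparts in \cite[\S5.1]{MJP} and in \cite[Lemmas 1 and 2]{Pet}, the closest computations we know of. Comparing affine modifications by moving their centers goes back to Kaliman and Zaidenberg \cite{KZ}. This idea was applied to cancellation by Dubouloz, Moser-Jauslin and Poloni \cite{DMP}, and by Flenner, Kaliman and Zaidenberg \cite{FKZ}, who combine it with the Asanuma modification of a cylinder. Our contribution is to observe that, for two consecutive values of $d$, the flow alone moves the center to a position where the modification is visibly a cylinder over the same base.

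We end by deducing the application to Koras--Russell threefolds given in \cite{Dub}, without the lifting theorems for group actions that are used there.

\section{Principal open subsets of $\Aff^{3}$ with isomorphic cylinders}

Given integers $d\geq1$ and $l\geq2$, put
\[
f_{d,l}=y^{l}+x-x^{d}z\qquad\text{and}\qquad U_{d,l}=\{f_{d,l}\neq0\}\subset\Aff^{3}=\Spec(\CC[x,y,z]).
\]
As noted in \cite{Dub}, no two of these threefolds are isomorphic. Indeed, $f_{d,l}$ is irreducible, so the units on $U_{d,l}$ are the functions $\lambda f_{d,l}^{n}$ with $\lambda\in\CC^{*}$ and $n\in\mathbb{Z}$. An isomorphism $U_{d,l}\simeq U_{d',l'}$ therefore matches the level surfaces of $f_{d,l}$ with those of $f_{d',l'}$. Rescaling the coordinates identifies every nonzero level surface of $f_{d,l}$ with $\{x^{d}z=y^{l}+x-1\}$, and the isomorphism class of this surface determines $(d,l)$ by \cite[Theorem 3.2 and Proposition 3.6]{DP}. Thus the following theorem, whose proof does not use this classification, shows that cancellation fails for every $U_{d,l}$.

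\begin{thm}[Dubouloz]\label{thm:main}
Let $l\geq2$. Then $U_{d,l}\times\Aff^{1}\simeq U_{d',l}\times\Aff^{1}$ for all $d,d'\geq1$. The isomorphism can be chosen to preserve $x$ and to identify $f_{d,l}$ with $f_{d',l}$.
\end{thm}

\begin{proof}
Taking $t=f_{d,l}$ as a variable in place of $z$ identifies the coordinate ring of $U_{d,l}$ with
\[
A_{d}=\CC[x,y,t^{\pm1}]\Bigl[\frac{y^{l}+x-t}{x^{d}}\Bigr]\subset\CC(x,y,t).
\]
It suffices to treat the case $d'=d+1$. Write $z=(y^{l}+x-t)/x^{d}$, let $w$ be a new variable and put $B=A_{d}[w]$, so that $A_{d+1}[w]=B[z/x]$.

Let $\theta$ be the $\CC$-automorphism of the field $\CC(x,y,t,w)$ which sends $y$ to $y+x^{d}w$ and fixes $x$, $t$ and $w$. By the binomial formula,
\begin{equation}\label{eq:binomial}
\theta^{\pm1}(z)\in z\pm ly^{l-1}w+xB.
\end{equation}
Hence $\theta$ and $\theta^{-1}$ send the generators of $B$ into $B$, and $\theta(B)=B$.

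Since $y^{l}-t=x^{d}z-x\in xB$, the element $a=y/(lt)$ is an inverse of $ly^{l-1}$ modulo $xB$. So \eqref{eq:binomial} gives an equality of ideals of $B$,
\[
(x,\theta(z))=(x,w+az).
\]
For $b\in B$, the ring $B[b/x]$ depends only on the ideal $(x,b)$, because it is generated over $B$ by the set $x^{-1}(x,b)$. Setting $v=(w+az)/x$, we obtain
\[
\theta\bigl(A_{d+1}[w]\bigr)=B[\theta(z)/x]=B[v]=A_{d}[v],
\]
where the last equality holds because $w=xv-az\in A_{d}[v]$. As $v$ is transcendental over $\CC(x,y,t)$, the ring $A_{d}[v]$ is a polynomial ring over $A_{d}$. Thus $\theta$ restricts to the required isomorphism, and it fixes $x$ and $t$.
\end{proof}

\begin{rem}
Here is the picture behind the proof. The equality $A_{d+1}[w]=B[z/x]$ presents $U_{d+1,l}\times\Aff^{1}$ as the affine modification of $U_{d,l}\times\Aff^{1}$ with divisor $\{x=0\}$ and center $\{x=z=0\}$. The divisor is the family of planes $\Spec(\CC[y^{\pm1}][z,w])$, and the center meets each plane in the line $z=0$, which is a fiber of the cylinder. The substitution tilts this line to $z+ly^{l-1}w=0$, which is the graph of the function $w=-az$. Modifying a cylinder along a graph only translates and rescales its fiber coordinate.

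In coordinates, the resulting isomorphism $U_{d,l}\times\Aff^{1}\rightarrow U_{d+1,l}\times\Aff^{1}$ is
\[
(x,y,z,v)\mapsto\Bigl(x,\;y+x^{d}w,\;ly^{l-1}v+\frac{z(1-x^{d-1}z)}{t}+\sum_{i=2}^{l}\binom{l}{i}x^{d(i-1)-1}y^{l-i}w^{i},\;w\Bigr),
\]
where $t=f_{d,l}(x,y,z)$ and $w=xv-yz/(lt)$.
\end{rem}

\begin{rem}
Let $R$ be any domain and let $P\in R[x,y]$ be such that $x$, $P$ and $\partial_{y}P$ generate the unit ideal. The same proof shows that the $R[x]$-algebras $R[x,y,P/x^{d}][w]$, $d\geq1$, are isomorphic to one another. One replaces $ly^{l-1}$ by $\partial_{y}P$ in \eqref{eq:binomial} and takes for $a\in R[x,y]$ an inverse of $\partial_{y}P$ modulo $(x,P)$. This is also an inverse modulo $xB$, since $P=x^{d}z$. In particular, Theorem \ref{thm:main} holds over every field in which $l$ is invertible. The case $R=\CC$, $P=y^{2}-1$ gives Danielewski's original isomorphisms.
\end{rem}

\vspace{0.2cm}

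Now let $X_{d,k,l}\subset\Aff^{4}=\Spec(\CC[x,y,z,s])$ be the hypersurface $f_{d,l}=s^{k}$. For $d\geq2$ and coprime $k>l\geq2$, these are the Koras--Russell threefolds of the first kind. The Makar-Limanov invariant $\ML$ of an affine variety is the ring of regular functions killed by all locally nilpotent derivations of its coordinate ring. It distinguishes these threefolds from $\Aff^{3}$ \cite{KML}. Dubouloz proved that it does not distinguish their cylinders from $\Aff^{4}$, first for the Russell cubic \cite{Dub09} and then in general \cite{Dub}.

\begin{cor}[Dubouloz]
For all $d,k\geq1$ and $l\geq2$, one has $\ML(X_{d,k,l}\times\Aff^{1})=\CC$.
\end{cor}

\begin{proof}
Write $f=f_{d,l}$ and $C=\CC[x,y,z,s,w]/(f-s^{k})$. Solving for $z$ embeds $C$ in $\CC[x^{\pm1},y,s,w]$. The locally nilpotent derivations $x^{d}\partial_{y}$, $x^{d}\partial_{s}$ and $\partial_{w}$ of the latter ring preserve $C$, so $\ML(X_{d,k,l}\times\Aff^{1})\subset\CC[x^{\pm1}]$. By the chain rule, it remains to find a locally nilpotent derivation of $C$ that does not kill $x$.

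The triangular derivation $ly^{l-1}\partial_{x}+(z-1)\partial_{y}$ of $\CC[x,y,z,w]$ kills $f_{1,l}$ but not $x$, and so it stays locally nilpotent after $f_{1,l}$ is inverted. As in \cite{Dub}, we transport it by Theorem \ref{thm:main} to a locally nilpotent derivation $\delta$ of $\CC[x,y,z,w]_{f}$ with $\delta(f)=0$ and $\delta(x)\neq0$. For large $N$, the derivation $f^{N}\delta$ preserves $\CC[x,y,z,w]$. It is locally nilpotent because $(f^{N}\delta)^{n}=f^{Nn}\delta^{n}$. Extend it to $\CC[x,y,z,s,w]$ by sending $s$ to $0$. The extension kills $f-s^{k}$, hence induces a locally nilpotent derivation of $C$. This derivation does not kill $x$, since $\CC[x,y,z,w]$ injects into $C$.
\end{proof}

\end{document}
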